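# Free products of quasidiagonal C\*-algebras via compact perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Boca's theorem that the full unital free product of an arbitrary family of unital quasidiagonal C\*-algebras is quasidiagonal. Let the factors act on the legs of a tensor product. This representation of the free product is quasidiagonal, hence so are its compact perturbations. After amplification, these perturbations separate points. The proof uses no completely positive maps, no reduced words and none of Voiculescu's theorems.

## 1. Introduction

All C\*-algebras are unital and nonzero, and all representations are unital. Nothing is assumed separable. We write $\mathcal K(H)$ for the compact operators on $H$.

The full free product $A=\ast_{i\in I}A_i$, amalgamated over $\mathbb C1$, is generated by unital copies of the $A_i$. Any family of representations of the $A_i$ on one Hilbert space extends uniquely to a representation of $A$.

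A representation $\sigma:B\to\mathcal B(H)$ is **quasidiagonal** if, for all finite sets $F\subset B$ and $X\subset H$ and every $\varepsilon>0$, there is a finite-rank projection $P$ such that
$$
\|[P,\sigma(b)]\|<\varepsilon\quad(b\in F),\qquad \|P\eta-\eta\|<\varepsilon\quad(\eta\in X). \tag{1}
$$
Equivalently, some net of finite-rank projections tends strongly to $1$ and asymptotically commutes in norm with each $\sigma(b)$. A C\*-algebra is **quasidiagonal** if it has a faithful quasidiagonal representation.

This is the standard definition, also in the nonseparable case [Br, Definitions 3.5 and 3.8]. Requiring $\sigma$ to be unital is harmless: if $e=\sigma(1)\neq1$, restrict to $eH$ and replace the almost idempotent $ePe$ by its spectral projection for $[\frac12,1]$.

**Theorem** (Boca [B2, Proposition 13 and Corollary 14]). *If $(A_i)_{i\in I}$ is any family of unital quasidiagonal C\*-algebras, then $\ast_{i\in I}A_i$ is quasidiagonal.*

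This extends the quasidiagonality of $C^*(\mathbb F_n)$, due to Choi [C]. The lifting results in [B2] are independent of it and are not treated here.

### Previous proofs

Boca's proof rests on three theorems:

1. Voiculescu's characterization of quasidiagonality by almost multiplicative, almost isometric, completely positive maps into matrix algebras [V, Theorem 1].
2. The fact that *every* faithful essential representation of a quasidiagonal algebra is quasidiagonal. This comes from Voiculescu's noncommutative Weyl–von Neumann theorem; see [Br, Theorem 3.11]. It is needed when a faithful representation of the free product is restricted to the factors.
3. Boca's theorem on free products of completely positive maps [B1], for which Davidson and Kakariadis later gave a dilation proof [DK].

The proof brings the matrix approximations of the factors to a common size, takes their free product, and estimates the result on reduced words.

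Li, Hadwin, Li, Ma and Shen [LHLMS] gave a different argument for two separable factors. It also covers certain amalgamations over finite-dimensional algebras. It uses items 1 and 3, the embedding theorem for full free products [ADEL], and a theorem on residual finite-dimensionality of free products.

These are the two proofs I know of. The analogous theorem for residually finite-dimensional algebras is due to Exel and Loring [EL]. For the weaker MF property, see Shulman [S] and the references there.

### What is new

The theorem is Boca's; the contribution here is the proof. It uses none of the results just listed. Beyond basic C\*-algebra theory, it needs one application of the Hahn–Banach theorem.

The difficulty in the theorem is to find finite-rank projections that almost commute with all the factors at once, without losing faithfulness. We choose the projections first, in a tensor product representation, where they are easy to write down. We then recover faithfulness by conjugating each factor by its own unitary in $1+\mathcal K(H)$. The same net of projections still works after such a conjugation, so there are no ranks to match and no errors to track through words.

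Two ideas are borrowed. Approximating a representation of a free product strongly, factor by factor, is the strategy of Exel and Loring [EL]. The Lemma below is a version of Fell's classical weak containment argument (see [D, §3.4], and [KLP, §2] for density of unitary orbits), in which we observe that the unitaries can be taken in $1+\mathcal K(H)$. We prove it in full.

## 2. Three consequences of the definition

**(a)** *It suffices to check (1) for $F$ in a generating set of $B$ and $X$ in a set with dense linear span.* Indeed, given a net of projections $P_\alpha$, the operators $T$ with $\|[P_\alpha,T]\|\to0$ form a C\*-algebra, and the vectors $\eta$ with $P_\alpha\eta\to\eta$ form a closed subspace.

**(b)** *Any direct sum of quasidiagonal representations is quasidiagonal.* By (a), we may assume that $X$ lies in finitely many summands. Use projections satisfying (1) on those summands, and $0$ on the others.

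**(c)** *If $\sigma$ is quasidiagonal and $\rho$ is a representation on the same space with $\rho(b)-\sigma(b)$ compact for all $b$, then $\rho$ is quasidiagonal.* Indeed, if projections $P_\alpha$ tend strongly to $1$, then $\|[P_\alpha,k]\|\to0$ for every compact $k$.

## 3. The proof

**Lemma.** *Let $\sigma$ and $\pi$ be representations of a C\*-algebra $B$ on the same Hilbert space $H$. Suppose that $\sigma$ is faithful and unitarily equivalent to $\sigma\oplus\sigma$. Then there is a net of unitaries $u_\lambda\in1+\mathcal K(H)$ such that $u_\lambda^*\sigma(b)u_\lambda\to\pi(b)$ strongly for every $b\in B$.*

*Proof.* Fix orthonormal vectors $e_1,\dots,e_n\in H$. For $\xi\in H^n$, define positive functionals on $M_n(B)$ by
$$
\omega_\xi(x)=\sum_{j,k}\langle\sigma(x_{jk})\xi_k,\xi_j\rangle,
\qquad
\omega(x)=\sum_{j,k}\langle\pi(x_{jk})e_k,e_j\rangle .
$$
Since $\sigma\oplus\sigma\cong\sigma$, the $\omega_\xi$ form a convex cone. Its weak\* closure contains $\omega$. Otherwise, Hahn–Banach would give a self-adjoint $x\in M_n(B)$ with $\omega(x)<0\le\omega_\xi(x)$ for all $\xi$. The second inequality says that $[\sigma(x_{jk})]\ge0$, so $x\ge0$ by faithfulness, contradicting the first.

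Thus there is a net $\xi^\alpha$ in $H^n$ with
$$
\langle\sigma(b)\xi_k^\alpha,\xi_j^\alpha\rangle\longrightarrow\langle\pi(b)e_k,e_j\rangle
\qquad(b\in B,\ 1\le j,k\le n). \tag{2}
$$
Taking $b=1$ shows that the Gram matrices of the $\xi^\alpha$ tend to the identity. The Gram–Schmidt process therefore changes these vectors by amounts tending to $0$, and we may assume that each tuple $\xi^\alpha$ is orthonormal.

On the finite-dimensional span of the $e_k$ and the $\xi_k^\alpha$, choose a unitary taking each $e_k$ to $\xi_k^\alpha$. Extend it by the identity to a unitary $v_\alpha\in1+\mathcal K(H)$. The left side of (2) is then $\langle v_\alpha^*\sigma(b)v_\alpha e_k,e_j\rangle$.

The orthonormal set $e_1,\dots,e_n$ was arbitrary. Hence $\pi$ is the limit, pointwise in the weak operator topology, of a net of representations $\sigma_\lambda=u_\lambda^*\sigma(\cdot)u_\lambda$ with unitaries $u_\lambda\in1+\mathcal K(H)$. The convergence is strong, because
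$$
\|\sigma_\lambda(b)\eta-\pi(b)\eta\|^2
=\langle\sigma_\lambda(b^*b)\eta,\eta\rangle
-2\operatorname{Re}\langle\sigma_\lambda(b)\eta,\pi(b)\eta\rangle
+\|\pi(b)\eta\|^2\longrightarrow0. \qquad\blacksquare
$$

**Proof of the Theorem.** Put $A=\ast_{i\in I}A_i$.

*Step 1: a quasidiagonal representation of $A$ that is faithful on each factor.* Choose faithful quasidiagonal representations $\sigma_i:A_i\to\mathcal B(H_i)$ and unit vectors $\zeta_i\in H_i$. Let $H=\bigotimes_{i\in I}(H_i,\zeta_i)$. This space is densely spanned by the elementary tensors whose $i$-th leg is $\zeta_i$ for all but finitely many $i$. Let $\sigma:A\to\mathcal B(H)$ be the representation in which $A_i$ acts through $\sigma_i$ on the $i$-th leg. It is faithful on each $A_i$.

To check that $\sigma$ is quasidiagonal, we use (a). Take finitely many elements of the factors and finitely many such elementary tensors. Together they involve only a finite set $J$ of legs. For finite-rank projections $P_i$ on $H_i$ $(i\in J)$, let $P$ be the finite-rank projection onto
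$$
\bigotimes_{i\in J}P_iH_i\ \otimes\ \bigotimes_{i\notin J}\zeta_i .
$$
Then $\|[P,\sigma(a)]\|\le\|[P_i,\sigma_i(a)]\|$ for $a\in A_i$ and $i\in J$. With $J$ fixed, let each $P_i$ run through a net witnessing the quasidiagonality of $\sigma_i$. These commutators tend to $0$, and $P\eta\to\eta$ for each chosen tensor $\eta$. So (1) holds.

Let $\pi$ be any faithful representation of $A$. Replace $\sigma$ and $\pi$ by their $\kappa$-fold multiples, where $\kappa$ is an infinite cardinal at least as large as both their dimensions. Both now act on spaces of dimension $\kappa$, which we identify and again call $H$. Moreover $\sigma\cong\sigma\oplus\sigma$, and $\sigma$ is still quasidiagonal by (b).

*Step 2: compact perturbations of $\sigma$ separate points.* For each $i$, apply the Lemma to $\sigma|_{A_i}$ and $\pi|_{A_i}$ to get a net of unitaries $u_{i,\lambda}\in1+\mathcal K(H)$. We may index all these nets by one directed set, the product of their index sets. By the universal property, there are representations $\rho_\lambda$ of $A$ with
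$$
\rho_\lambda(a)=u_{i,\lambda}^*\,\sigma(a)\,u_{i,\lambda}\qquad(a\in A_i,\ i\in I).
$$
Consider the set of $a\in A$ such that
$$
\rho_\lambda(a)-\sigma(a)\in\mathcal K(H)\ \text{ for every }\lambda,
\qquad\text{and}\qquad
\rho_\lambda(a)\to\pi(a)\ \text{ strongly}. \tag{3}
$$
It contains every $A_i$. It is a norm-closed subalgebra, since representations are contractive, $\mathcal K(H)$ is a closed ideal, and multiplication is strongly continuous on bounded sets. Hence (3) holds for all $a\in A$.

By the first half of (3) and (c), each $\rho_\lambda$ is quasidiagonal. So $\rho=\bigoplus_\lambda\rho_\lambda$ is quasidiagonal by (b). By the second half of (3), $\rho(a)=0$ implies $\pi(a)=0$, and hence $a=0$. Thus $\rho$ is a faithful quasidiagonal representation of $A$. $\blacksquare$

**Remark.** Neither the construction of the $\rho_\lambda$ nor the proof of (3) uses quasidiagonality. So for *arbitrary* unital C\*-algebras $A_i$, the free product $\ast_iA_i$ embeds in a direct product of copies of
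$$
\Big(\bigotimes\nolimits_{\min}A_i\Big)+\mathcal K(H),
$$
where the minimal tensor product acts on $H$ as in Step 1. Boca's theorem holds because quasidiagonality survives each operation in this description.
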